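\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The displacement model on reflection tilings]{Ground states of the displacement model\\ on reflection tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
\medskip
{\sl We find the configurations of lowest ground state energy for the displacement model on every reflection tiling of $\R^d$, $d\ge2$, including the triangular one, when the single site potential is attractive or weakly repulsive. For cubic cells and reflection symmetric potentials no sign condition is needed. If the potentials cannot touch the cell walls, we also determine the excess energy of every configuration up to a constant factor. This gives uniqueness of the periodic minimizers and the exact Lifshitz exponent $d/2$, which is new for the cubic lattice as well.

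The main tool is an inequality for the Neumann Laplacian on an arbitrary convex domain. It implies that an attractive or weakly repulsive potential of any shape minimizes the first eigenvalue only at extreme points of its set of positions. Some such restriction is necessary: in an equilateral triangle there is a repulsive potential with full hexagonal symmetry which prefers the middle of a side to the corners.}

\section{Introduction and Main Results}

\subsection{The displacement model on a reflection tiling}

Consider an electron in the field of identical atoms, one in each cell of a periodic tiling, where each atom may be displaced within its cell. Which arrangement gives the lowest energy? For cubic cells and reflection symmetric atoms, Baker, Loss and Stolz \cite{BLS1} showed that a periodic array of clusters of $2^d$ atoms is optimal. We treat all tilings generated by reflections, and we estimate what any other arrangement costs.

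Throughout, $d\ge 2$ and $D\subset\R^d$ is bounded, open and convex. The single site potential $q\in L^\infty(\R^d)$ is real, nonzero, and has compact support $K$. The allowed positions form a compact convex set $G$, not a single point, with $K+G\subset\overline D$. Put $q_a(x)=q(x-a)$ and let $E(a)=E(a;q)$ be the lowest eigenvalue of $-\Delta+q_a$ on $D$ with Neumann boundary conditions. We write
\[
E_*=\min_{a\in G}E(a),\qquad M=\{a\in G:E(a)=E_*\},
\]
and $\mu_1$ for the first positive Neumann eigenvalue of $-\Delta$ on $D$. Our results hold under any one of three conditions.
\begin{itemize}
\item[(A)] $\min_G E(\cdot\,;q)\le\min_G E(\cdot\,;-q)$.
\item[(B)] $0\le q\le\mu_1/6$.
\item[(C)] $D=(-\frac12,\frac12)^d$, $q$ is even in each variable, $K\subset[-r,r]^d$ with $r<\frac12$, $G=[r-\frac12,\frac12-r]^d$, and $E$ is not identically zero.
\end{itemize}
Condition (A) holds for every $q\le0$, whatever its shape, size and depth. For arbitrary $q$, at least one of $q$ and $-q$ satisfies it. Condition (C) is the setting of \cite{BLS1} without the degenerate case $E\equiv0$.

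We call $D$ a \emph{reflection cell} if it is a polytope and a fundamental domain for the group $W$ generated by the reflections in its facets. These cells are the products of alcoves of affine Weyl groups, see \cite[Ch.~4]{Hu}. In the plane they are the rectangles and the triangles with angles $(\frac\pi3,\frac\pi3,\frac\pi3)$, $(\frac\pi2,\frac\pi4,\frac\pi4)$ and $(\frac\pi2,\frac\pi3,\frac\pi6)$. The translations in $W$ form a lattice $\Gamma$ of finite index. Write $w\sim w'$ if $wD$ and $w'D$ share a facet. For a configuration $\omega:W\to G$ define, in $L^2(\R^d)$,
\[
H(\omega)=-\Delta+V_\omega,\qquad V_\omega(wx)=q(x-\omega_w)\quad(x\in D,\ w\in W),
\]
and let $E_0=\inf_\omega\inf\sigma(H(\omega))$.

If $q$ is invariant under the linear parts of $W$, for instance if it is radial, then $V_\omega=\sum_w q(\cdot-w(\omega_w))$ is a sum of translates of $q$. In case (C) we therefore recover the model of \cite{BLS1}. The constant configuration $\omega\equiv a$ then displaces the atom at $i\in\Z^d$ by $((-1)^{i_1}a_1,\dots,(-1)^{i_d}a_d)$.

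We measure the local defect of a configuration by
\[
\delta_\omega(w)=\min_{a\in M}\ \max\{|\omega_{w'}-a|:\ w'=w\text{ or }w'\sim w\}.
\]
Let $T_\omega$ be the discrete Schr\"odinger operator on $\ell^2(W)$ with quadratic form
\[
T_\omega(m)=\sum_{w\sim w'}(m_w-m_{w'})^2+\sum_w\delta_\omega(w)\,m_w^2 .
\]

\begin{theorem}\label{thm:main}
Let $D$ be a reflection cell and $G$ a polytope. Assume (A), (B) or (C).

(a) The set $M$ consists of corners of $G$. We have $E_0=E_*$, and for each $a\in M$ the configuration $\omega\equiv a$ satisfies $\inf\sigma(H(\omega))=E_0$.

(b) Suppose in addition that $K+G\subset D$, or that (C) holds with $r<1/4$. Then there are $c,C>0$ such that, for all $\omega$,
\begin{equation}\label{eq:stable}
c\,\inf\sigma(T_\omega)\le\inf\sigma(H(\omega))-E_0\le C\inf\sigma(T_\omega).
\end{equation}
In particular, the configurations in (a) are the only periodic minimizers.
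\end{theorem}

For a radial atom that may sit wherever it fits, the minimizers in (a) consist of clusters around the images of one corner of $D$. On the triangular tiling they are rings of six atoms. This tiling was singled out as an open case in \cite[Section~6(iv)]{BLS1} and again by Klopp, Loss, Nakamura and Stolz \cite{KLNS1}.

In case (C), part (a) is Theorem~1.1 of \cite{BLS1}. Uniqueness of the periodic minimizer was proved in \cite{BLS2} for $r<1/4$, and it was conjectured there for all $r<1/2$. Part (b) proves this whenever $K\subset(-r,r)^d$, and it also covers nonperiodic configurations.

Now let the $\omega_w$ be independent random variables, such that $\omega_{\tau w}$ and $\omega_w$ have the same law for all $\tau\in\Gamma$. Then $H(\omega)$ is $\Gamma$-ergodic and has an integrated density of states $N$.

\begin{theorem}\label{thm:lif}
In the situation of Theorem~\ref{thm:main}(b), suppose that some $\omega_w$ is not almost surely constant. Suppose also that for some $a\in M$, $c_0>0$ and $\kappa\ge0$,
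\[
\PP(|\omega_w-a|\le t)\ge c_0t^\kappa\qquad(w\in W,\ 0<t<1).
\]
Then, for all small $\varepsilon>0$,
\[
\exp\bigl(-C\varepsilon^{-d/2}(1+\kappa|\log\varepsilon|)\bigr)\le N(E_0+\varepsilon)\le\exp\bigl(-c\,\varepsilon^{-d/2}\bigr).
\]
Hence $\log|\log N(E_0+\varepsilon)|/\log\varepsilon\to-d/2$ as $\varepsilon\downarrow0$.
\end{theorem}

On the cubic lattice this includes i.i.d.\ displacements that are uniform on $G$, or uniform on its corners. The best previous upper bound known to us has the exponent $1/2$ in place of $d/2$. It is due to Klopp and Nakamura \cite{KN} for finitely many displacements and to \cite{KLNS1} for general distributions; see the survey \cite{KLNS2}.

\subsection{Bubbles tend to the extreme points}

As in \cite{BLS1}, everything rests on the problem in one cell. Here $D$ need not tile space or be smooth. Let $u_a$ be the positive normalized eigenfunction for $E(a)$, and let
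\[
F(a)=\int_D q_a\nabla(u_a^2)\,dx .
\]
By \eqref{eq:FH} below, this is the gradient of $E$.

\begin{theorem}\label{thm:cell}
Assume (A), (B) or (C). Then
\begin{equation}\label{eq:force}
F(a)\cdot(a'-a)>0\qquad\text{for all }a\in M,\ a'\in G\setminus\{a\}.
\end{equation}
In particular, every minimizer of $E$ is an extreme point of $G$.

If $q\le0$ or if (B) holds, then $E$ is strictly quasi-concave: $E(a)>\min\{E(a_0),E(a_1)\}$ whenever $a$ lies strictly between distinct points $a_0,a_1\in G$. Thus $E$ has exactly one maximizer.
\end{theorem}

For smooth strictly convex domains, \cite[Theorem~1.4]{BLS1} shows, for potentials of any sign, that the minimum lies on $\partial G$. That proof computes the Laplacian of $E$, which cannot distinguish a corner from the rest of the boundary. Corners were obtained only for boxes \cite{BLS1,KLNS1}, and in case (C) the inequality \eqref{eq:force} is due to \cite{KLNS1} for smooth $q$. The Dirichlet problem behaves differently, see \cite{HKK}.

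The new step is Proposition~\ref{prop:key}, which controls the second derivative of $E$ in each direction separately. It is proved by an $L^2$ estimate for differential forms. The idea of deriving convexity in a parameter from such an estimate comes from Brascamp and Lieb \cite{BL} and from Berndtsson \cite{Be}.

In view of (C), one might expect that symmetry of $q$ can always replace the sign condition. This is false.

\begin{theorem}\label{thm:counter}
There are an equilateral triangle $D$ centered at $0$, a triangle $G=\theta D$ with $0<\theta<1$ (taken closed), and a potential $0\le q\in C_c^\infty(\R^2)$ with $K+G\subset D$, with the following properties. The potential is invariant under the symmetries of $D$ and under the linear parts of $W$, and $E$ is strictly smaller at the midpoints of the sides of $G$ than at its corners. Consequently, no configuration with all $\omega_w$ in corners of $G$ minimizes $\inf\sigma(H(\omega))$.
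\end{theorem}

\section{Preliminaries}

All functions are real, and $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2$. The letters $c,C$ denote positive constants that do not depend on positions or configurations.

\subsection{The ground state and its dependence on the position}

Since $D$ is convex, the domain of the Neumann Laplacian lies in $H^2(D)$ \cite[Theorem~3.2.1.3]{Gr}. The eigenvalue $E(a)$ is simple. Moreover $u_a$ is bounded above and below by positive constants. Indeed, $e^{t\Delta}u_a$ is pointwise comparable to $u_a$ for fixed $t$, and the Neumann heat kernel tends uniformly to $|D|^{-1}$ as $t\to\infty$.

For $g\in W^{1,1}(D)$ and $a,a'\in G$, approximation by smooth functions gives
\begin{equation}\label{eq:shift}
\int_D(q_{a'}-q_a)g=\int_0^1\!\!\int_D q_{a+t(a'-a)}\,(a'-a)\cdot\nabla g\,dx\,dt .
\end{equation}
The inner integral is continuous in $t$. In particular,
\begin{equation}\label{eq:lip}
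|((q_{a'}-q_a)\phi,\psi)|\le C|a'-a|\,\|\phi\|_{H^1}\|\psi\|_{H^1}.
\end{equation}
By perturbation theory for a simple eigenvalue, $E(a)$ and $u_a\in H^1(D)$ are Lipschitz functions of $a\in G$. By compactness of $G$,
\begin{equation}\label{eq:gap}
\int_D|\nabla g|^2+(q_a-E(a))g^2\ge c\|g\|_{H^1}^2\qquad\text{if }g\perp u_a .
\end{equation}
The variational principle places $E(a')-E(a)$ between $\int(q_{a'}-q_a)u_{a'}^2$ and $\int(q_{a'}-q_a)u_a^2$. Hence \eqref{eq:shift} gives
\begin{equation}\label{eq:FH}
E(a')-E(a)=F(a)\cdot(a'-a)+o(|a'-a|).
\end{equation}

\subsection{A second order formula}

Fix a unit vector $e$ and write $\partial=e\cdot\nabla$. Let $n$ be the outer unit normal and $n_e=n\cdot e$. For $\lambda\in\R$ put
\[
Q_\lambda(\phi,\psi)=\int_D\nabla\phi\cdot\nabla\psi-\lambda\phi\psi,\qquad Q_\lambda(\phi)=Q_\lambda(\phi,\phi).
\]
Given $u$ in the domain of the Neumann Laplacian, let $f=(-\Delta-\lambda)u$ and define a bounded functional on $H^1(D)$ by
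\[
b(\phi)=Q_\lambda(\partial u,\phi)+(f,\partial\phi).
\]
Since $(f,\cdot)=Q_\lambda(u,\cdot)$, we have $b(u)=2(f,\partial u)$ and
\begin{equation}\label{eq:bdry}
b(\phi)=\int_{\partial D}n_e\,(\nabla u\cdot\nabla\phi-\lambda u\phi)\qquad(\phi\in C^\infty(\overline D)).
\end{equation}
The following is a variational version of the perturbation formula in \cite[Lemma~5.1]{BLS1}. It needs no smoothness of $D$ or $q$.

\begin{lemma}\label{lem:second}
Let $a\in M$, let $a+te\in G$ for small $t>0$, and suppose that $F(a)\cdot e\le0$. Take $u=u_a$ and $\lambda=E_*$, so that $f=-q_au$. Then $b(u)=0$ and
\begin{equation}\label{eq:second}
b(\partial u)-2b(\phi)+Q_\lambda(\phi)+(q_a\phi,\phi)\ge0\qquad(\phi\in H^1(D)).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:FH} and minimality, $F(a)\cdot e=0$. Hence $b(u)=-F(a)\cdot e=0$. Let $Q=Q_\lambda+(q_a\,\cdot,\cdot)$, so that $Q(u,\cdot)=0$, and let $\psi=\phi-\partial u$. We use $u+t\psi$ as a trial function at the position $a+te$. Since $u^2\in W^{2,1}$ and $u\psi\in W^{1,1}$, \eqref{eq:shift} gives
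\begin{align*}
0&\le t^2Q(\psi)+\int_D(q_{a+te}-q_a)(u+t\psi)^2\\
&=t^2\Bigl[Q(\psi)+\tfrac12\int_D q_a\partial^2(u^2)+2\int_D q_a\partial(u\psi)\Bigr]+o(t^2).
\end{align*}
When $\psi=\phi-\partial u$ is inserted, the terms $\int q_a(\partial u)^2$ and $\int q_a\phi\,\partial u$ cancel. The bracket becomes
\[
\bigl[Q_\lambda(\partial u)-(q_au,\partial^2u)\bigr]-2\bigl[Q_\lambda(\partial u,\phi)-(q_au,\partial\phi)\bigr]+Q(\phi),
\]
which is the left side of \eqref{eq:second}.
\end{proof}

\subsection{Unique continuation}

Suppose that $v\in H^2(D)$ solves $-\Delta v=\lambda v$ in a connected open set $U\subset D$. Suppose also that $U$ contains a half-ball resting on a facet, and that $v$ and its normal derivative vanish on the flat side of this half-ball. Then $v=0$ in $U$, because its extension by zero across the flat side is a solution and hence analytic.

In case (C) we write $B_a=a+[-r,r]^d$. The next observation is implicit in \cite{BLS1}.

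\begin{lemma}\label{lem:degen}
In case (C), $u_a$ is not constant on $D\setminus B_a$.
\end{lemma}

\begin{proof}
Suppose it is. Then $E(a)=0$, and the restriction of $u_a$ to $B_a$ is a positive Neumann eigenfunction there. It is therefore symmetric about the midplanes of $B_a$. At least one face in each opposite pair of faces of $B_a$ borders $D\setminus B_a$, so $u_a$ is constant on all of $\partial B_a$. Translating this function to $B_{a'}$ and extending it by its boundary value gives a positive eigenfunction with eigenvalue $0$, for every $a'\in G$. Thus $E\equiv0$, which is excluded.
\end{proof}

\section{Theorem~\ref{thm:cell} implies Theorems~\ref{thm:main} and \ref{thm:lif}}

For $v\in H^1(\R^d)$ let $v_w=(v\circ w)|_D$. The quadratic form of $H(\omega)-E_*$ is
\[
\cE(v)=\sum_w\cE_w(v),\qquad \cE_w(v)=\int_D|\nabla v_w|^2+(q_{\omega_w}-E_*)v_w^2\ge0 .
\]
Let $U_a$ be the $W$-invariant extension of $u_a$ to $\R^d$.

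\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We use bracketing and reflection as in \cite{BLS1}. The first claim is part of Theorem~\ref{thm:cell}, and $\cE\ge0$ gives $E_0\ge E_*$. If $\omega\equiv a\in M$, then $U_a$ solves $H(\omega)U_a=E_*U_a$. Hence
\begin{equation}\label{eq:gsr}
\cE(\chi U_a)=\int|\nabla\chi|^2U_a^2\qquad(\chi\in C_c^\infty(\R^d)).
\end{equation}
Replacing $\chi$ by $\chi(\cdot/L)$ and letting $L\to\infty$ gives $\inf\sigma(H(\omega))=E_*$.
\end{proof}

For the rest of this section we assume the hypotheses of part (b). We first show that the ground states of different minimizers cannot be glued along a facet.

\begin{lemma}\label{lem:glue}
If $a\ne a'$ belong to $M$ and $S$ is a facet of $D$, then the traces of $u_a$ and $u_{a'}$ on $S$ are linearly independent.
\end{lemma}

\begin{proof}
Suppose that $u_a=\gamma u_{a'}$ on $S$. Necessarily $\gamma>0$.

Assume first that $K+G\subset D$. Its convex hull $\hat K$ is a compact subset of $D$, and $D\setminus\hat K$ is connected because $d\ge2$. By unique continuation, $u_a=\gamma u_{a'}$ on $D\setminus\hat K$. Choose $\chi\in C_c^\infty(D)$ equal to $1$ near $\hat K$. For $u=u_a$ and any direction $e$,
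\[
F(a)\cdot e=2\int_D\chi\,(\Delta u+E_*u)\,\partial u
=\int_D(|\nabla u|^2-E_*u^2)\,\partial\chi-2\,\partial u\,\nabla u\cdot\nabla\chi .
\]
The same formula holds for $a'$, and its right side involves only values outside $\hat K$. Therefore $F(a)=\gamma^2F(a')$. But \eqref{eq:force} gives $F(a)\cdot(a'-a)>0>F(a')\cdot(a'-a)$, a contradiction.

In case (C) with $r<1/4$ we use the argument of \cite{BLS2}. The cubes $B_a$ and $B_{a'}$ sit in different corners and are disjoint. Their complement in $D$ is star-shaped about $0$ and contains a half-ball at the center of $S$. Hence $u_a=\gamma u_{a'}$ on this complement. The function equal to $u_a$ off $B_a$ and to $\gamma u_{a'}$ off $B_{a'}$ is then a positive Neumann eigenfunction of $-\Delta$ on $D$. So it is constant, contrary to Lemma~\ref{lem:degen}.
\end{proof}

Let $\pi_w$ be a point of $M$ nearest to $\omega_w$, and let $\rho_w=|\omega_w-\pi_w|$. The triangle inequality gives
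\begin{equation}\label{eq:delta}
c\Bigl(\rho_w+\sum_{w'\sim w}|\pi_w-\pi_{w'}|\Bigr)\le\delta_\omega(w)\le\rho_w+\sum_{w'\sim w}\bigl(\rho_{w'}+|\pi_w-\pi_{w'}|\bigr).
\end{equation}

\begin{lemma}\label{lem:discrete}
For $v\in H^1(\R^d)$ put $m_w=(v_w,u_{\omega_w})$. Then $\|m\|\le\|v\|$ and
\[
\cE(v)\ge c\,\bigl(T_\omega(m)+\|v\|^2-\|m\|^2\bigr).
\]
\end{lemma}

\begin{proof}
Since $G$ is a polytope, \eqref{eq:force} implies $F(a)\cdot(a'-a)\ge c|a'-a|$ for $a\in M$ and $a'\in G$. By \eqref{eq:FH} and compactness, $E(\omega_w)-E_*\ge c\rho_w$. Let $g_w=v_w-m_wu_{\omega_w}$. Then $\sum\|g_w\|^2=\|v\|^2-\|m\|^2$, and \eqref{eq:gap} gives
\begin{equation}\label{eq:cellbound}
\cE_w(v)\ge c\,\bigl(\rho_wm_w^2+\|g_w\|_{H^1}^2\bigr).
\end{equation}
As $u_a$ is Lipschitz in $a$, it follows that $\|v_w-m_wu_{\pi_w}\|_{H^1}^2\le C\cE_w(v)$.

If $w\sim w'$, then $w^{-1}w'$ is the reflection in a facet $S$ of $D$, so $v_w=v_{w'}$ on $S$. By the trace theorem,
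\[
\|m_wu_{\pi_w}-m_{w'}u_{\pi_{w'}}\|_{L^2(S)}^2\le C\bigl(\cE_w(v)+\cE_{w'}(v)\bigr).
\]
If $\pi_w=\pi_{w'}$, the left side is at least $c(m_w-m_{w'})^2$. Otherwise it is at least $c(m_w^2+m_{w'}^2)$, by Lemma~\ref{lem:glue} and because $M$ is finite. In both cases
\[
(m_w-m_{w'})^2+|\pi_w-\pi_{w'}|\,m_w^2\le C\bigl(\cE_w(v)+\cE_{w'}(v)\bigr).
\]
Also $\rho_{w'}m_w^2\le2\rho_{w'}m_{w'}^2+C(m_w-m_{w'})^2$. Summing these bounds and using \eqref{eq:delta} and \eqref{eq:cellbound} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
The operators $T_\omega$ are uniformly bounded, so Lemma~\ref{lem:discrete} gives the lower bound in \eqref{eq:stable}.

For the upper bound, take a partition of unity $\chi_w=\chi\circ w^{-1}$ with $\chi\in C_c^\infty(\R^d)$. Given a finitely supported $m$ with $\|m\|=1$, let $v=\sum_w m_w\chi_wU_{\pi_w}$. On $wD$,
\[
v-m_wU_{\pi_w}=\sum_{w'}\chi_{w'}\bigl(m_{w'}U_{\pi_{w'}}-m_wU_{\pi_w}\bigr),
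\]
and only those $w'$ within a fixed graph distance of $w$ contribute. For neighbors $y\sim y'$ in $W$, \eqref{eq:delta} gives
\[
\|m_yu_{\pi_y}-m_{y'}u_{\pi_{y'}}\|_{H^1}^2\le C\bigl((m_y-m_{y'})^2+\delta_\omega(y)m_y^2\bigr).
\]
Telescoping along shortest paths, we obtain $\sum_w\|v_w-m_wu_{\pi_w}\|_{H^1}^2\le CT_\omega(m)$.

By \eqref{eq:lip}, $\cE_w(U_{\pi_w})\le C\rho_w\le C\delta_\omega(w)$. Each $\cE_w$ is a nonnegative form that is bounded on $H^1$. Hence
\[
\cE(v)\le CT_\omega(m),\qquad\|v\|\ge1-CT_\omega(m)^{1/2}.
\]
This proves the upper bound when $\inf\sigma(T_\omega)$ is below a fixed constant. Otherwise it follows from $\inf\sigma(H(\omega))-E_0\le2\|q\|_\infty$.

Finally, let $\omega$ be periodic. If $\delta_\omega\equiv0$, then $\omega$ is a constant in $M$, since the graph $W$ is connected. If not, every site is within bounded distance of a site where $\delta_\omega$ takes its positive maximum. Telescoping along paths to such sites gives $\|m\|^2\le C_\omega T_\omega(m)$, so $\omega$ is not a minimizer.
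\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lif}]
After Lemma~\ref{lem:discrete}, the argument is the usual one for nonnegative random potentials, compare \cite{KM}. Recall that $N$ is the limit of the expected Dirichlet eigenvalue counting functions per unit volume. It is bounded below by this quantity for any period cell of a sublattice of $\Gamma$.

\emph{Upper bound.} Choose representatives $P\subset W$ of the cosets $\Gamma w$. Identify $\Gamma$ with $\Z^d$ and divide it into cubes of side $L$. This divides $W$ into blocks $\cB=\{\tau w:\tau\text{ in the cube},\ w\in P\}$. Let $\bar m$ be the mean of $m$ on $\cB$. Paths of bounded length join $\tau w$ to $\tau'w'$ whenever $w,w'\in P$ and $|\tau-\tau'|\le1$. The Poincar\'e inequality on cubes in $\Z^d$ therefore gives
\begin{equation}\label{eq:poinc}
\sum_{w\in\cB}(m_w-\bar m)^2\le CL^2{\sum_{w\sim w'}}'(m_w-m_{w'})^2 ,
\end{equation}
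where the last sum runs over edges within a fixed distance of $\cB$. Each edge occurs for boundedly many blocks.

If $\omega_{w_0}$ is not almost surely constant, then it differs from a given neighbor with positive probability. So $\PP(\delta_\omega(w_0)\ge p)\ge p$ for some $p>0$. The variables $\delta_\omega(\tau w_0)$ are i.i.d.\ as $\tau$ runs over a sufficiently sparse sublattice. Call $\cB$ \emph{good} if $\delta_\omega\ge p$ at $p'|\cB|$ or more of its sites, and \emph{bad} otherwise. By Hoeffding's inequality we can fix $p'>0$ so that, for large $L$, a block is bad with probability at most $e^{-cL^d}$. On a good block,
\[
p'|\cB|\,\bar m^2\le\frac2p\sum_{\cB}\delta_\omega(w)m_w^2+2\sum_{\cB}(m_w-\bar m)^2 .
\]

If $\bar m=0$ on every bad block, this and \eqref{eq:poinc} give $\|m\|^2\le CL^2T_\omega(m)$. Lemma~\ref{lem:discrete} then yields $\cE(v)\ge c_1L^{-2}\|v\|^2$. For $v$ supported in a box, we have imposed one linear condition for each bad block that meets the box. By the min-max principle, the number of Dirichlet eigenvalues below $E_0+c_1L^{-2}$ is at most the number of such blocks. Thus $N(E_0+\frac12c_1L^{-2})\le Ce^{-cL^d}$.

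\emph{Lower bound.} Let $\Lambda$ be an open fundamental parallelepiped of $\Gamma$, let $0\ne\chi\in C_c^\infty(\Lambda)$, and put $v=\chi(\cdot/L)U_a$. With probability at least $(c_0L^{-2\kappa})^{CL^d}$ we have $|\omega_w-a|\le L^{-2}$ in all cells that meet $L\Lambda$. On this event, \eqref{eq:gsr} and \eqref{eq:lip} give $\cE(v)\le CL^{d-2}$, while $\|v\|^2\ge cL^d$. Hence
\[
N(E_0+CL^{-2})\ge cL^{-d}(c_0L^{-2\kappa})^{CL^d}.
\]
In each of the two bounds we now take $L$ of order $\varepsilon^{-1/2}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cell}}

\subsection{An inequality for the Neumann Laplacian}

In this subsection there is no potential. The function $u$ is an arbitrary element of the domain of the Neumann Laplacian, and $f$ and $b$ are as in Section~2.2. Put
\[
\ell(\phi)=\int_D\partial(u\phi)=\int_{\partial D}n_eu\phi .
\]

\begin{proposition}\label{prop:key}
Let $D$ be bounded and convex, let $\lambda<\mu_1$ with $\lambda\ne0$, and let $h\in H^1(D)$ be the unique solution of $Q_\lambda(h,\cdot)=b$.

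(i) If $\lambda<0$, then for every nonzero $\phi\in H^1(D)$,
\[
Q_\lambda(h)-2b(\partial u)\ge\frac{\lambda^2\,\ell(\phi)^2}{d\,Q_\lambda(\phi)} .
\]

(ii) If $0<\lambda<\mu_1$, then
\[
Q_\lambda(h)-2b(\partial u)\ge-\lambda\Bigl[(f,u)+\frac{4\mu_1}{(\mu_1-\lambda)^2}\|f\|^2\Bigr].
\]
\end{proposition}

\begin{proof}
In Steps 1--4 we assume that $D$ is smooth and $f\in C_c^\infty(D)$. Repeated indices are summed.

\emph{Step 1: vector fields.} For smooth vector fields on $\overline D$ define the symmetric form
\begin{align*}
I(X,X')&=\int_D\dv X\dv X'-\partial_iX_k\,\partial_kX'_i\\
&=\int_{\partial D}(n\cdot X)\dv X'-n\cdot(X\cdot\nabla)X' ,
\end{align*}
and write $I(X)=I(X,X)$. Let $(dX)_{ik}=\partial_iX_k-\partial_kX_i$, with $|dX|^2=\sum_{i<k}(dX)_{ik}^2$. Then
\begin{equation}\label{eq:gaffney}
I(X)=\|\dv X\|^2+\|dX\|^2-\|\nabla X\|^2 ,
\end{equation}
and $I(ge)=0$ for every function $g$. If $n\cdot X=0$ on $\partial D$, then
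\begin{equation}\label{eq:convex}
I(X)=\int_{\partial D}X\cdot(X\cdot\nabla)n\ge0
\end{equation}
by convexity. This classical identity can be found in \cite[Theorem~3.1.1.1]{Gr}.

The form $\|\dv Z\|^2+\|dZ\|^2$ on tangential $H^1$ fields defines the Hodge Laplacian. This is $-\Delta$ with the absolute boundary conditions
\[
n\cdot Z=0,\qquad n_i(dZ)_{ik}=0 .
\]
It has compact resolvent and is elliptic up to the boundary \cite[Ch.~5, \S9]{Ta}.

Its eigenvalues are at least $\mu_1$ (compare \cite{GS}). Indeed, let $Z$ be an eigenfield. If $\dv Z\not\equiv0$, then $\dv Z$ is a Neumann eigenfunction of mean zero with the same eigenvalue. If $\dv Z\equiv0$, then $\int Z_k=\int\dv(x_kZ)=0$, so $\mu_1\|Z\|^2\le\|\nabla Z\|^2\le\|dZ\|^2$ by \eqref{eq:gaffney} and \eqref{eq:convex}.

\emph{Step 2: a representation of $h$.} Let $Z$ solve $(-\Delta-\lambda)Z=fe$ with absolute boundary conditions. Put
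\[
Y=ue-Z,\qquad\eta=dY,\qquad\xi_k=\partial_i\eta_{ik}.
\]
Then $\Delta Y=-\lambda Y$, so that
\begin{equation}\label{eq:xi}
\xi=-\lambda Y-\nabla\dv Y .
\end{equation}
On $\partial D$ we have $n\cdot\nabla u=0$, and hence
\begin{equation}\label{eq:bc}
n\cdot Y=n_eu,\qquad n_i\eta_{ik}=-n_e\,\partial_ku .
\end{equation}
Since $\eta$ is antisymmetric, integration by parts gives, for smooth $\phi$,
\begin{equation}\label{eq:ibp}
(\xi,\nabla\phi)=-\int_{\partial D}n_e\nabla u\cdot\nabla\phi,\qquad (Y,\nabla\phi)+(\dv Y,\phi)=\ell(\phi).
\end{equation}
By \eqref{eq:xi}, \eqref{eq:ibp} and \eqref{eq:bdry},
\[
Q_\lambda(\dv Y,\phi)=-(\xi,\nabla\phi)-\lambda\ell(\phi)=b(\phi).
\]
Thus $h=\dv Y$.

\emph{Step 3: two uses of convexity.} Let $\eta^k$ be the field with components $(\eta_{ik})_i$. By \eqref{eq:bc}, the fields $\eta^k+(\partial_ku)e$ are tangential. So \eqref{eq:convex} gives
\[
0\le\sum_kI(\eta^k)+2\sum_kI\bigl(\eta^k,(\partial_ku)e\bigr).
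\]
Squaring the identity $\partial_i\eta_{lk}-\partial_l\eta_{ik}=\partial_k\eta_{li}$ and summing over all indices shows that $\partial_i\eta_{lk}\,\partial_l\eta_{ik}=\frac12\sum(\partial_i\eta_{lk})^2\ge0$. The first sum is therefore at most $\|\xi\|^2$. The second sum equals
\[
(\xi,\nabla\partial u)-\int_D(\partial\eta_{ik})\,\partial_i\partial_ku=(\xi,\nabla\partial u),
\]
by antisymmetry. With \eqref{eq:ibp} we obtain
\begin{equation}\label{eq:one}
2\int_{\partial D}n_e\nabla u\cdot\nabla\partial u\le\|\xi\|^2 .
\end{equation}

Next, $I(Z)=I(Y)-2I(Y,ue)$. The boundary expression for $I$ and \eqref{eq:bc} give
\[
I(Y,ue)=\ell(\partial u)+\int_{\partial D}n_i\eta_{ik}Y_k=\ell(\partial u)+(\xi,Y)+\|\eta\|^2 .
\]
Using \eqref{eq:gaffney} for $I(Y)$, we find
\begin{equation}\label{eq:two}
2\ell(\partial u)=\|h\|^2-\|\nabla Y\|^2-\|\eta\|^2-2(\xi,Y)-I(Z).
\end{equation}

By \eqref{eq:bdry}, $2b(\partial u)$ is the left side of \eqref{eq:one} minus $2\lambda\ell(\partial u)$. By \eqref{eq:xi}, $\|\xi\|^2+2\lambda(\xi,Y)=\|\nabla h\|^2-\lambda^2\|Y\|^2$. Combining this with \eqref{eq:one} and \eqref{eq:two} yields
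\begin{equation}\label{eq:master}
Q_\lambda(h)-2b(\partial u)\ge-\lambda\bigl(Q_\lambda(Y)+I(Z)+\|\eta\|^2\bigr),
\end{equation}
where $Q_\lambda(Y)=\sum_kQ_\lambda(Y_k)$.

\emph{Step 4: the two signs of $\lambda$.} Let $\lambda<0$. We have $I(Z)\ge0$ by \eqref{eq:convex}. By \eqref{eq:ibp},
\[
|\ell(\phi)|\le\|Y\|\|\nabla\phi\|+\sqrt d\,\|\nabla Y\|\|\phi\|\le\bigl(d\,Q_\lambda(Y)Q_\lambda(\phi)/|\lambda|\bigr)^{1/2}.
\]
So \eqref{eq:master} implies (i).

Let $0<\lambda<\mu_1$. By \eqref{eq:gaffney}, $Q_\lambda(Z)+I(Z)=(fe,Z)$, and this is nonnegative by Step~1. Since $Q_\lambda(u,e\cdot Z)=(fe,Z)$, we get
\[
Q_\lambda(Y)+I(Z)=(f,u)-(fe,Z)\le(f,u).
\]
Moreover $\|\eta\|\le\|\nabla u\|+\|dZ\|$. The eigenfunction expansions of $u$ and $Z$ show that each of these two norms is at most $\sqrt{\mu_1}\,\|f\|/(\mu_1-\lambda)$. So \eqref{eq:master} implies (ii).

\emph{Step 5: approximation.} Let $D$ be any bounded convex domain, let $R=(-\Delta-\lambda)^{-1}$ be its Neumann resolvent, and keep $f\in C_c^\infty(D)$. From the definition of $b$ we have $h=\partial u-R\,\partial f$. Hence $b(\partial u)=Q_\lambda(h)+(h,\partial f)$, that is,
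\begin{equation}\label{eq:weak}
Q_\lambda(h)-2b(\partial u)=-2(h,\partial f)-Q_\lambda(h).
\end{equation}

Choose smooth convex domains $D_j\supset D$ that converge to $D$ in the Hausdorff metric. They have uniformly bounded $H^1$ extension operators, so their Neumann eigenvalues and resolvents converge to those of $D$, see \cite[Section~2.3]{He}. Let $u_j$ and $h_j$ be defined on $D_j$ from the same $f$. Applying \eqref{eq:convex} to $\nabla u_j$ gives $\|\nabla^2u_j\|\le\|\Delta u_j\|$, so $h_j$ is bounded in $H^1(D_j)$. Therefore $h_j\to h$ weakly in $H^1(D)$ and strongly in $L^2(D)$, and $\int_{D_j\setminus D}h_j^2\to0$.

It follows that the right side of \eqref{eq:weak} for $D$ is at least the upper limit of the same expression for $D_j$. The right sides of (i) and (ii) converge when $\phi\in C^\infty(\R^d)$. This proves the proposition for $f\in C_c^\infty(D)$ and smooth $\phi$. The general case follows by density, because $R$ is bounded from $L^2(D)$ to $H^2(D)$.
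\end{proof}

\subsection{Completion of the proof}

Let $a\in M$, and let $e$ be a unit vector with $a+te\in G$ for small $t>0$. In case (C) we consider only coordinate directions $e$. This suffices, because every $a'-a$ is a nonnegative combination of admissible coordinate directions. We suppose that $F(a)\cdot e\le0$ and derive a contradiction. Lemma~\ref{lem:second} applies, with $u=u_a$, $\lambda=E_*$ and $f=-q_au$.

\emph{Cases (A) and (B).} We claim that Proposition~\ref{prop:key} applies and gives
\begin{equation}\label{eq:strict}
2b(\partial u)<Q_\lambda(h).
\end{equation}

In case (A), $q_a$ is not constant on $D$, since $G$ is not a single point. The constant trial function therefore gives $E(a;\pm q)<\pm|D|^{-1}\int q$. Adding these inequalities and using (A), we see that $\lambda<0$. Since $u$ is bounded away from zero, $\ell\ne0$. So part (i) gives \eqref{eq:strict}.

In case (B) we have $0<\lambda\le\mu_1/6$ and $\|f\|^2\le\frac16\mu_1(q_au,u)$. The bracket in part (ii) is then at most $(-1+\frac{24}{25})(q_au,u)<0$, which gives \eqref{eq:strict}.

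Put $Q^-=Q_\lambda-(q_a\,\cdot,\cdot)$. Take $\phi=h/2$ in \eqref{eq:second}. Since $b(h)=Q_\lambda(h)$, we get from \eqref{eq:strict}
\[
0\le b(\partial u)-\tfrac34Q_\lambda(h)+\tfrac14(q_ah,h)<-\tfrac14Q^-(h).
\]
Thus $Q^-(h)<0$. In case (A) this says that $E(a;-q)<E_*$, a contradiction.

In case (B), the identity $Q_\lambda(u,\cdot)=-(q_au,\cdot)$ gives
\[
Q^-(u)=-2(q_au,u)<0,\qquad Q^-(u,h)=2Q_\lambda(u,h)=2b(u)=0 .
\]
So $Q^-$ is negative definite on a two-dimensional space. This is impossible, because $q_a+\lambda\le\mu_1$ makes $Q^-$ nonnegative on functions of mean zero.

\emph{Case (C).} Here we follow \cite[Section~2]{KLNS1}. Expanding $u$ in a cosine series shows that $Q_\lambda(\partial u)=-(f,\partial^2u)$, that is, $b(\partial u)=0$. Replacing $\phi$ by its small multiples in \eqref{eq:second} gives $b=0$.

Let $S$ be one of the two facets orthogonal to $e$, and let $\psi$ be a Neumann eigenfunction of $S$ with eigenvalue $\nu$. In \eqref{eq:bdry} take $\phi$ equal to $\psi$ near $S$ and to $0$ near the opposite facet. We obtain $(\nu-\lambda)\int_Su\psi=0$. The choice $\psi=1$ gives $\lambda=0$, and the other choices show that $u$ is constant on $S$. At least one of the two facets does not meet $B_a$, and $D\setminus B_a$ is connected. By unique continuation, $u$ is constant on $D\setminus B_a$. This contradicts Lemma~\ref{lem:degen}.

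We have proved \eqref{eq:force}, which shows that $a$ is an extreme point. If $q\le0$ or (B) holds, then the hypothesis remains true when $G$ is replaced by the segment $[a_0,a_1]$. So $E$ attains its minimum over this segment only at endpoints. This is strict quasi-concavity. \qed

\section{Proof of Theorem~\ref{thm:counter}}

We use a hard obstacle that nearly fills the triangle and leaves one room at each corner. For a hexagonal obstacle, sliding along a side only translates the opposite room. We dent the hexagon so that the eigenvalue of this room is lowest in the symmetric position.

\emph{The geometry.} Let $n_1,n_2,n_3$ be unit vectors in $\R^2$ with sum zero. The sides of the hexagon $\{x:|x\cdot n_j|\le1,\ j=1,2,3\}$ have length $2/\sqrt3$. Let $g\ge0$ be an even function in $C_c^\infty(-1/\sqrt3,1/\sqrt3)$, to be chosen below. Let $K$ be obtained by pushing each of the six sides inward by $\varepsilon g$, where $\varepsilon>0$ is small. For $s>0$ put
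\[
D=\{x\cdot n_j<1+s/3,\ j=1,2,3\},\qquad G=\{a\cdot n_j\le s/3,\ j=1,2,3\}.
\]
Then $K+G\subset\overline D$. For $a\in G$, the set $D-a$ is $D_t=\{x\cdot n_j<1+t_j\}$, where $t_j\ge0$ and $t_1+t_2+t_3=s$. Up to permutation, the corners of $G$ correspond to $t=(s,0,0)$ and the midpoints of its sides to $t=(s/2,s/2,0)$. Let
\[
\Lambda(t)=\inf\{\|\nabla v\|^2:\ v\in H^1(D_t),\ v=0\text{ a.e.\ on }K,\ \|v\|=1\}.
\]

Use coordinates with $y=-x\cdot n_3$ and $x\cdot n_{1,2}=(y\pm\sqrt3\,z)/2$. The room opposite the third side is
\[
\Omega=\{x\cdot n_1<1+t_1,\ x\cdot n_2<1+t_2,\ y>1-\varepsilon g(z)\},
\]
and the other two rooms are defined in the same way. The base $y=1-\varepsilon g(z)$ of $\Omega$ lies on $\partial K$, except for a set $J$ of length $O(s)$ at its two ends.

Let $\lambda_\varepsilon(t_1,t_2)$ be the lowest eigenvalue of $-\Delta$ on $\Omega$, with Dirichlet conditions on the whole base and Neumann conditions on the other two sides. Let $v_0$ be the positive normalized eigenfunction. The eigenvalue is simple and symmetric in $t_1,t_2$. Pulling back to a fixed domain shows that it is smooth in $(\varepsilon,t_1,t_2)$ near zero. By scaling,
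\[
\lambda_0(t_1,t_2)=\lambda_0(0,0)\,(1+t_1+t_2)^{-2}.
\]
Near each end of the base, $\Omega$ is a sector of angle $\pi/3$ with one Dirichlet and one Neumann side. Separation of variables gives, uniformly in the parameters,
\begin{equation}\label{eq:corner}
|\nabla v_0|\le C\rho^{1/2},
\end{equation}
where $\rho$ is the distance to that end.

\emph{Choice of the dent.} For $\varepsilon=t_1=t_2=0$, let $p(z)=(\partial_yv_0)^2$ on the base. This function is smooth and even. It is positive by Hopf's lemma, and it tends to zero at both ends by \eqref{eq:corner}. So $p''<0$ somewhere, and we choose $g$ with $\int gp''<0$.

For $\varepsilon=0$, the room with parameters $(\tau,-\tau)$ is a translate of the room with parameters $(0,0)$. Hadamard's formula gives
\[
\partial_\varepsilon\lambda_\varepsilon(\tau,-\tau)\big|_{\varepsilon=0}=-\int g(z)\,p(z-2\tau/\sqrt3)\,dz .
\]
The second $\tau$-derivative of the right side at $\tau=0$ is $-\frac43\int gp''>0$, while $\lambda_0(\tau,-\tau)$ is constant. We may therefore fix a small $\varepsilon>0$ such that $(\partial_1-\partial_2)^2\lambda_\varepsilon(0,0)>0$ and $\partial_1\lambda_\varepsilon(0,0)<0$. By Taylor's formula and symmetry, for small $s$,
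\begin{equation}\label{eq:gain}
\lambda_\varepsilon(0,0)>\lambda_\varepsilon(s,0)\ge\lambda_\varepsilon(s/2,s/2)+cs^2 .
\end{equation}
Extending $v_0$ by zero shows that $\Lambda(s/2,s/2,0)\le\lambda_\varepsilon(s/2,s/2)$.

\emph{The leakage through $J$ is of lower order.} Let $t=(s,0,0)$, and let $v\in H^1(D_t)$ vanish on $K$. In a room with eigenvalue $\lambda$ write $v=\alpha v_0+\psi$ with $\psi\perp v_0$. Then $\psi$ vanishes on the base outside $J$. For small $s$,
\[
\int_\Omega|\nabla\psi|^2-\lambda\psi^2\ge c\|\psi\|_{H^1(\Omega)}^2 .
\]
Otherwise, pulling back to the room with $s=0$ and using Rellich's theorem would give a nonzero function that vanishes on the whole base, is orthogonal to the ground state, and has Rayleigh quotient at most $\lambda_\varepsilon(0,0)$. This would contradict simplicity.

By Green's formula, \eqref{eq:corner}, H\"older's inequality and the trace embedding $H^1(\Omega)\subset L^4(\partial\Omega)$,
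\[
\Bigl|\int_\Omega\nabla v_0\cdot\nabla\psi-\lambda v_0\psi\Bigr|=\Bigl|\int_J\psi\,n\cdot\nabla v_0\Bigr|\le Cs^{5/4}\|\psi\|_{H^1(\Omega)} .
\]
The last two displays give $\int_\Omega|\nabla v|^2\ge(\lambda-Cs^{5/2})\int_\Omega v^2$. The three rooms have eigenvalues $\lambda_\varepsilon(s,0)$, $\lambda_\varepsilon(s,0)$ and $\lambda_\varepsilon(0,0)$.

The rest of $D_t\setminus K$ consists of three thin layers along the sides of $D_t$. They are filled by normal segments that start on $K$ and have length at most $s+\varepsilon\|g\|_\infty$. On these layers,
\[
\int|\nabla v|^2\ge(s+\varepsilon\|g\|_\infty)^{-2}\int v^2 .
\]
The constant here exceeds $\lambda_\varepsilon(0,0)$ if $\varepsilon$ and $s$ were taken small enough. Adding the contributions and using \eqref{eq:gain}, we can fix $s$ so that
\[
\Lambda(s,0,0)\ge\lambda_\varepsilon(s,0)-Cs^{5/2}>\Lambda(s/2,s/2,0).
\]

\emph{Passage to a smooth potential.} Let $q_0\ge0$ be smooth, invariant under the symmetries of the hexagon, and positive exactly on the interior of $K$. By monotone convergence of forms, $E(a;\gamma q_0)\to\Lambda(t)$ as $\gamma\to\infty$. For $q=\gamma q_0$ with $\gamma$ large, $E$ is therefore strictly smaller at the midpoints than at the corners. By continuity this remains true if we shrink $G$ slightly, and then $K+G\subset D$.

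Finally, Neumann bracketing gives $\inf\sigma(H(\omega))\ge\inf_wE(\omega_w)$, and by reflection equality holds for constant $\omega$. So the constant midpoint configuration has lower energy than every corner configuration. \qed

\section{Discussion: Extensions and open problems}

(i) Proposition~\ref{prop:key} can be restated as a convexity theorem for the Neumann resolvent. Let $\lambda<0$, let $0\ne f\in C_c^\infty(D)$, and put $\Phi(a)=(f_a,Rf_a)$, where $f_a=f(\cdot-a)$. The derivatives at $a=0$ in the direction $e$ are
\[
\Phi'=b(u)=Q_\lambda(h,u),\qquad\Phi''=-2(h,\partial f).
\]
By \eqref{eq:weak} and part (i), $\Phi''\ge Q_\lambda(h)$. Since $\Phi=Q_\lambda(u)$, the Cauchy--Schwarz inequality gives $\Phi'^2\le\Phi\Phi''$. Thus $\Phi$ is log-convex on the set of $a$ for which $f_a$ is supported in $D$.

Taking $f$ radial and letting $\lambda\uparrow0$ shows that the diagonal of the regular part of the Neumann Green function is convex on every bounded convex domain. The Dirichlet counterpart is due to Caffarelli and Friedman \cite{CF} and to Cardaliaguet and Tahraoui \cite{CT}.

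(ii) It was suggested in \cite{KLNS1} that radial potentials tend to the corners of every regular polygon. Theorem~\ref{thm:cell} proves this under (A) or (B), and Theorem~\ref{thm:counter} shows that discrete symmetry is not enough. Radial potentials satisfying neither (A) nor (B), such as strongly repulsive ones, remain open, even for the equilateral triangle. We have no reason to think that the constant $1/6$ is optimal.

(iii) In the cubic model with $r\ge1/4$, we have not proved Theorem~\ref{thm:main}(b) when the support of $q$ reaches the boundary of $[-r,r]^d$. The only missing ingredient is Lemma~\ref{lem:glue}.

(iv) Theorem~\ref{thm:cell} applies to the regular hexagon, but the hexagon is not a reflection cell. The three reflections around a vertex of the hexagonal tiling compose to the reflection in a diagonal of the cell. Neighboring atoms can therefore all be mirror images of one another only if they sit at the centers of their cells. Finding the minimizing configuration on this tiling is an open problem.

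\end{document}
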